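\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\ep{\varepsilon}
\def\de{\delta}
\def\om{\omega}
\def\ze{\zeta}
\def\si{\sigma}
\def\ka{\kappa}
\def\la{\lambda}
\def\n{\nabla}
\def\zb{{\bar z}}
\def\Dirac{D\hskip -2.9mm \slash\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Coupled Dirac-harmonic maps between surfaces]{A sharp existence theorem for coupled Dirac-harmonic maps between surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

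\begin{abstract}
L. Yang proved that the map part of a Dirac-harmonic map $(\phi,\psi)$ between closed oriented surfaces $M$ and $N$ is harmonic unless $|\deg\phi|\,|2g_N-2|\le g_M-1$. We prove the converse. For every metric and spin structure on $M$, every homotopy class in this range contains a solution with $\phi$ not harmonic, for a suitable metric on $N$. If $g_N\ge1$, every nonflat metric of nonpositive curvature is suitable, as is a generic metric, and there are infinitely many such solutions.
\end{abstract}

\subjclass[2020]{58E20, 53C27}
\maketitle

\section{Introduction}

Let $M$ and $N$ be closed connected oriented Riemannian surfaces of genus $g_M$ and $g_N$. Fix a spin structure on $M$, with spinor bundle $\Sigma M$. For a map $\phi:M\to N$ let $\Dirac$ be the Dirac operator of $\Sigma M\otimes\phi^{-1}TN$. Chen, Jost, Li and Wang \cite{cjlw} defined Dirac-harmonic maps as the critical points $(\phi,\psi)$ of $\int_M|d\phi|^2+\langle\psi,\Dirac\psi\rangle$. If $\psi=\psi^j\otimes W_j$ in a local complex frame of $TN$, and $\{e_a\}$ is an orthonormal frame on $M$, the Euler-Lagrange equations are
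\begin{equation}\label{EL}
\Dirac\psi=0,\qquad \tau(\phi)=-\tfrac12\langle\psi^j,e_a\cdot\psi^k\rangle R^N_{\overline W_j,W_k}\,d\phi(e_a).
\end{equation}
A solution is called \emph{coupled} if $\phi$ is not harmonic.

Yang \cite{y} (see also \cite{cjsz2}) showed that a coupled solution must satisfy
\begin{equation}\label{range}
|\deg\phi|\,|2g_N-2|\le g_M-1,
\end{equation}
and used this to classify the Dirac-harmonic maps from $S^2$ to $S^2$. He also asked whether coupled solutions exist. The solutions given by index theory \cite{ag} are uncoupled, and Ammann \cite{a} raised the question for all closed domains. The first examples on closed domains are due to B\'ek\'esi \cite{b} and Jost and Zhu \cite{jz1}. Jost and Zhu \cite{jz2} then settled the case $g_M=1$: a homotopy class of maps from a torus contains a coupled solution if and only if $N$ is not flat and (\ref{range}) holds. We know of no earlier coupled solution with $g_M\ge2$, and so of none for which the left side of (\ref{range}) is positive.

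The proof in \cite{jz2} minimizes the energy while prescribing the periods of the pull-back connection, and represents the Lagrange multiplier, a harmonic $1$-form, by a spinor. We take this period map and this role of the multiplier from \cite{jz2}. In higher genus there is a new difficulty. Harmonic spinors have zeros, the multiplier has to vanish at those zeros, and the zeros determine the periods. Thus the constraint depends on its own multiplier, and we look for saddle points instead of minima.

The paper is organized as follows. Section \ref{s2} reduces (\ref{EL}) to an equation for $\phi$ and a condition on a divisor. In Sections \ref{s3}--\ref{s4} we assume $g_N\ge1$, construct saddle points of large energy, and locate their multipliers by means of a sharp isoperimetric-type inequality. For $N=S^2$ bubbling obstructs this method, and Section \ref{s5} gives a gluing construction instead. In Section \ref{s6} we deduce the following theorems.

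\begin{thm}\label{t1}
Let $M$ carry any metric and any spin structure, and let $\mathfrak f$ be a homotopy class of maps from $M$ to a closed oriented surface $N$. There is a metric on $N$ for which $\mathfrak f$ contains a coupled Dirac-harmonic map if and only if $|\deg\mathfrak f|\,|2g_N-2|\le g_M-1$.
\end{thm}

\begin{thm}\label{t2}
Let $M$ carry any metric and any spin structure. Let $g_N\ge1$, and let $N$ carry any metric whose Gauss curvature $K$ satisfies
\begin{itemize}
\item[$(*)$] $K\not\equiv0$, and there is no contractible closed geodesic along which $K\equiv0$.
\end{itemize}
Then every homotopy class satisfying (\ref{range}) contains coupled Dirac-harmonic maps $(\phi,\psi)$ of arbitrarily large energy. For some $c>0$ and all large $T$, at least $cT^{g_M}$ distinct maps $\phi$ of energy at most $T$ occur.
\end{thm}

\begin{rem}
Condition $(*)$ holds for every nonflat metric with $K\le0$, by the Cartan-Hadamard theorem. It holds for a generic metric by jet transversality: the vanishing of $K$ and of its first three derivatives along the geodesic flow imposes four independent conditions on the three-dimensional unit tangent bundle.

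One may expect that every nonflat metric works, as it does for $g_M=1$. We do not prove this. For $g_M\ge2$ two cases remain open: nonflat metrics violating $(*)$, and prescribed metrics on $S^2$, including the round one.
\end{rem}

From now on $g=g_M\ge1$ and $i=\sqrt{-1}$. We write $J$ for the complex structure of $N$, $\Omega=K\,dA_N$, and $E(\phi)=\frac12\int_M|d\phi|^2$. On $M$, $K$ means $K\circ\phi$. Our conventions for spinors and curvature are those of \cite{y}.

\section{Euler-Lagrange equations and zeros of holomorphic forms}\label{s2}

Let $\cH$ be the space of real harmonic $1$-forms on $M$, with $L^2$ product $(\ ,\ )$ and norm $\|\ \|$. Let $X_\theta$ be the vector field dual to $\theta\in\cH$. We identify a holomorphic $1$-form $\om$ with $\theta=2\im\om$, which makes $\cH$ a complex vector space of dimension $g$. Pointwise,
\begin{equation}\label{point}
\langle\theta',\theta\rangle=|\theta|^2\re(\om'/\om).
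\end{equation}
Let $\cL_\theta=\cL_\om$ be the trivial line bundle with connection $d-i\theta$, so with holomorphic structure $\bar\partial+\bar\om$. Then $\theta\mapsto\cL_\theta$ identifies $\cH/\Lambda$ with $\mathrm{Pic}^0(M)$, where $\Lambda$ is the lattice of forms with periods in $2\pi\Z$.

The spin structure is a holomorphic square root $S$ of the canonical bundle, with $\Sigma^+M=S$ and $\Sigma^-M=\bar S$. The pull-back connection makes $L_\phi=\phi^{-1}T^{(1,0)}N$ a holomorphic line bundle of degree $(2-2g_N)\deg\phi$. Holomorphic sections of $S\otimes L_\phi^{\pm1}$, and their conjugates, are harmonic spinors along $\phi$; see \cite{h}, \cite[Section 3]{y} and \cite{cjsz2}. For tori the next proposition is in \cite{jz2}, and its one-dimensional analogue is in \cite{cjsz1}.

\begin{pro}\label{red}
Let $\theta=2\im\om\ne0$, and let $\phi$ be a smooth solution of
\begin{equation}\label{mag}
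\tau(\phi)=KJ\,d\phi(X_\theta).
\end{equation}
Suppose that $S\otimes L_\phi^{-1}\cong\cO(D)$, where $D$ is a sum (possibly empty) of distinct zeros of $\om$. Then $(\phi,\psi)$ is Dirac-harmonic for some $\psi$.
\end{pro}

\begin{proof}
Let $\beta$ be a holomorphic section of $S\otimes L_\phi^{-1}$ with divisor $D$. For $c\in\R$, the section $\alpha=c\om/\beta$ of $S\otimes L_\phi$ is holomorphic. Hence $\psi=\alpha+\bar\beta$ satisfies $\Dirac\psi=0$.

Write the metric of $M$ as $\mu|dz|^2$, and let $e_1,e_2$ be the normalized coordinate frame. The unit spinors $\psi^+=\mu^{1/4}\sqrt{dz}$ and $\psi^-=\mu^{1/4}\sqrt{d\zb}$ satisfy $e_1\cdot\psi^\pm=\pm\psi^\mp$ and $e_2\cdot\psi^\pm=i\psi^\mp$. Take a local unit section $W$ of $L_\phi$, and write $\alpha=\alpha_0\sqrt{dz}\otimes W$, $\beta=\beta_0\sqrt{dz}\otimes\overline W$. Then $\psi=\Psi\otimes W$ with $\Psi=\mu^{-1/4}(\alpha_0\psi^++\bar\beta_0\psi^-)$, and
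$$\langle\Psi,e_a\cdot\Psi\rangle=-2i\im(\alpha_0\beta_0\,dz)(e_a)=-ic\,\theta(e_a).$$
Since $R^N_{\overline W,W}=\pm iKJ$, the curvature term in (\ref{EL}) is a fixed nonzero real multiple of $cKJ\,d\phi(X_\theta)$. For the appropriate $c$, (\ref{EL}) therefore follows from (\ref{mag}).
\end{proof}

The canonical system has no base points, so by Bertini's theorem there is a holomorphic form $\om_0\ne0$ with only simple zeros. Let $0\le k\le g-1$ and choose $k$ of them. They continue to smooth functions $p_1(\om),\dots,p_k(\om)$ on a small $\C^*$-invariant neighborhood $\mathcal C$ of $\om_0$. Given a line bundle $\mathcal E$ of degree $k$, choose a smooth $\cH$-valued function $\Xi$ near $(p_j(\om_0))_j\in M^k$ with
\begin{equation}\label{Xi}
\cL_{\Xi(q_1,\dots,q_k)}\cong\mathcal E\otimes\cO(-q_1-\dots-q_k).
\end{equation}
It is unique up to an element of $\Lambda$. Put $A(\om)=\Xi(p_1(\om),\dots,p_k(\om))$. This function is $\C^*$-invariant.

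\begin{pro}\label{AJ}
On $\mathcal C$, $A$ is the gradient of $H(\om)=(\om,A(\om))$. If $k=g-1$, the zeros and $\mathcal C$ can be chosen so that $\ker dA(\om)=\C\om$ for all $\om\in\mathcal C$.
\end{pro}

\begin{proof}
The differential of the Abel-Jacobi map is given by
$$(\eta,d\Xi(\dot q))=\sum_j\re\big(c\,\eta(\dot q_j)\big)$$
for all holomorphic forms $\eta$, with a constant $c\ne0$. Since $\om$ vanishes at $p_j(\om)$, we get $(\om,dA(\om))=0$, which is the first claim.

A holomorphic form vanishing at all zeros of $\om_0$ is a multiple of $\om_0$. So the evaluations at some $g-1$ of these zeros are linearly independent, and this persists nearby. For these zeros, $dA(\om)\eta=0$ holds exactly when all $dp_j(\om)\eta$ vanish. This means that $\eta$ vanishes at every $p_j(\om)$, that is, $\eta\in\C\om$.
\end{proof}

\section{Periods and isoperimetric-type inequalities}\label{s3}

In this section and the next, $g_N\ge1$ and $(*)$ holds. Fix a smooth map $\phi_0$. Let $\mathcal X$ be the set of maps homotopic to $\phi_0$ which are of class $W^{1,p}$ for some $p>2$.

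For a homotopy $\Phi$ from $\phi_0$ to $\phi$, put $a_\Phi=\int_0^1\iota_{\partial_t}\Phi^*\Omega\,dt$, and let $P(\phi)\in\cH$ be the harmonic part of $a_\Phi$. This does not depend on $\Phi$. Indeed, for a closed homotopy $a_\Phi$ is closed, and its periods are $2\pi(2-2g_N)$ times degrees of maps $T^2\to N$, so they vanish. Parallel transport along $\Phi$ changes the connection of $L_{\phi_0}$ by $-ia_\Phi$. Hence
\begin{equation}\label{LP}
L_\phi\cong L_{\phi_0}\otimes\cL_{P(\phi)}.
\end{equation}
For $\phi_t=\exp_\phi(tv)$ we have, at $t=0$,
\begin{align}
\frac d{dt}(\theta,P(\phi_t))&=\int_M\Omega(v,d\phi(X_\theta))=-\int_MK\langle v,J\,d\phi(X_\theta)\rangle,\label{dP}\\
\frac{d^2}{dt^2}(\theta,P(\phi_t))&=\int_M\Omega(v,\n_{X_\theta}v)+(\n_v\Omega)(v,d\phi(X_\theta)).\label{ddP}
\end{align}
Thus (\ref{mag}) is the Euler-Lagrange equation of $E-(\theta,P)$.

For a nonconstant contractible closed Lipschitz curve $c$ in $N$, let $\fl(c)$ be the integral of $\Omega$ over a spanning disc. Let $\ell(c)$ be the length of $c$, and $\ell_1(c)=\int_c(1+K^2)\,ds$. Define
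$$\ka=\sup_c\frac{\fl(c)}{\ell(c)},\qquad\ka_1=\sup_c\frac{\fl(c)}{\ell_1(c)}.$$
These numbers are positive because $K\not\equiv0$. The form $\Omega$ is exact if $g_N=1$, and is cohomologous to a multiple of a hyperbolic area form otherwise. So it has a bounded primitive on the universal cover $\tilde N$, and $\ka_1\le\ka<\infty$. (The number $\ka^2/2$ is Ma\~n\'e's critical value of the magnetic field $\Omega$ on $\tilde N$; cf. \cite{bp}.) The second part of $(*)$ is used only in the following proposition.

\begin{pro}\label{gap}
$\ka_1<\ka$.
\end{pro}

\begin{proof}
For $n\ge2$ put $p=1+1/n$, and maximize $\fl/\ell_1^{\,p}$ among closed curves in $\tilde N$. This ratio tends to $0$ for long curves. It also does so for short curves, for which $|\fl|\le C\ell^2$. By cocompactness and the Arzel\`a-Ascoli theorem there is a maximizer $c_n$. It is simple: splitting at a double point adds up $\fl$ and $\ell_1$, whereas $t^p$ is strictly superadditive.

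The maxima have lower limit at least $\ka_1$. So the lengths of the $c_n$ are bounded below, and $\fl(c_n)/\ell_1(c_n)\to\ka_1$. With constant speed in the conformal metric defining $\ell_1$, the curve $c_n$ maximizes $\fl/(\text{energy})^{p/2}$ among $W^{1,2}$ loops. It is therefore smooth, and its geodesic curvature in that metric is
$$\frac{\ell_1(c_n)}{p\,\fl(c_n)}\cdot\frac K{(1+K^2)^2}.$$
Since $|d\log(1+K^2)|\le C|K|$, its geodesic curvature $k_n$ in the original metric satisfies $|k_n|\le C|K|$.

Suppose $\ka_1=\ka$. Then $\ell_1(c_n)/\ell(c_n)\to1$, so $\int_{c_n}K^2=o(\ell(c_n))$. The Gauss-Bonnet formula gives
$$(\ka-o(1))\,\ell(c_n)\le\fl(c_n)\le2\pi+C\int_{c_n}|K|=2\pi+o(\ell(c_n)).$$
Hence the lengths are bounded, and $\int_{c_n}(K^2+k_n^2)\to0$. Modulo deck transformations, a subsequence converges in $C^1$ to a closed geodesic of $\tilde N$ on which $K=0$. This contradicts $(*)$.
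\end{proof}

\begin{pro}\label{iso}
There is a constant $C$ such that, for $\phi\in\mathcal X$ and $\|\theta\|=1$,
\begin{align}
(\theta,P(\phi))&\le\ka\int_M|d\phi(X_\theta)|+C,\label{iso0}\\
(\theta,P(\phi))&\le\ka_1\int_M(1+K^2)|d\phi(X_\theta)|+C.\label{iso1}
\end{align}
\end{pro}

\begin{proof}
By density we may take $\phi$ and $\Phi$ smooth. The flow $\varphi_s$ of $X_\theta$ preserves area, so
$$(\theta,P(\phi))=\frac1T\int_M\int_0^Ta_\Phi(X_\theta)(\varphi_sx)\,ds\,dx.$$
The inner integral is the integral of $\Omega$ over the rectangle $(t,s)\mapsto\Phi(t,\varphi_sx)$. It is at most $\ka$ times the length of the boundary. This length is at most $\int_0^T(|d\phi(X_\theta)|+|d\phi_0(X_\theta)|)(\varphi_sx)\,ds+C_\Phi$. Letting $T\to\infty$ gives (\ref{iso0}). Using $\ell_1$ gives (\ref{iso1}).
\end{proof}

The next result shows that $\ka$ is the sharp constant.

\begin{pro}\label{comp}
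For $\la\in\cH$ with $R=\|\la\|/\ka^2$ large, there is a smooth $\phi\in\mathcal X$ with $P(\phi)=\la$ and $E(\phi)\le\frac12\ka^2R^2+o(R^2)$.
\end{pro}

\begin{proof}
Fix $0<\de<1/3$. Take a smooth constant speed curve $c$ with $f=\fl(c)>0$ and $(\ell(c)/f)^2\le\ka^{-2}+\de$. Take a smooth homotopy $\Delta:[0,1]\times\R/\Z\to N$ from a point $y_0$ to $c$. Choose a closed disc $U\subset M$ and a cutoff $\chi:M\to[0,1]$, supported inside $U$, such that $\{\chi\ne1\}$ has very small area. Choose a smooth $\phi_1\in\mathcal X$ equal to $y_0$ on $U$.

For $\xi\in\cH$ let $F$ be the primitive of $\xi/f$ on $U$ vanishing at a fixed point. Put $\phi_\xi=\Delta(\chi,F)$ on $U$, and $\phi_\xi=\phi_1$ elsewhere. The homotopy $\Delta(t\chi,F)$ from $\phi_1$ to $\phi_\xi$ gives the form
$$a=B(\chi,F)\,dF,\qquad B(r,s)=\int_0^r\Omega(\partial_r\Delta,\partial_s\Delta)\,dr.$$
Here $B(1,s)=f+b'(s)$ with $b$ periodic. So $a-\xi-d(\chi\,b(F))$ vanishes on $\{\chi=1\}$, and is bounded elsewhere by $C_\Delta(|\xi|+|d\chi|)$. Also $|d\phi_\xi|=\ell(c)|\xi|/f$ on $\{\chi=1\}$, and $|d\phi_\xi|\le C_\Delta(|\xi|+|d\chi|)+|d\phi_1|$ elsewhere. If the area of $\{\chi\ne1\}$ is small enough, it follows that
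$$\|P(\phi_\xi)-\xi\|\le\de\|\xi\|+C_\de,\qquad2E(\phi_\xi)\le(\ka^{-2}+2\de)\|\xi\|^2+C_\de.$$
For large $\la$, the continuous map $\xi\mapsto\la+\xi-P(\phi_\xi)$ preserves the closed ball of radius $3\de\|\la\|$ about $\la$. At a Brouwer fixed point, $P(\phi_\xi)=\la$. Since $\de$ is arbitrary, the energy bound follows.
\end{proof}

\section{Saddle points and their multipliers}\label{s4}

We use the regularization of Sacks and Uhlenbeck \cite{su}. It leads to equations of the form
\begin{equation}\label{mage}
(1+\ep)\,\mathrm{div}\big((1+|d\phi|^2)^\ep d\phi\big)=KJ\,d\phi(X_\theta)+f,\qquad|f|\le C\ep,
\end{equation}
where the divergence is covariant. For $\ep=0$ this is (\ref{mag}). After an isometric embedding of $N$, a $W^{2,2}$ solution satisfies
\begin{equation}\label{lap}
|\Delta\phi|\le C\ep|\n^2\phi|+C(|d\phi|^2+\|\theta\|^2+1).
\end{equation}
For small $\ep$ the first term on the right is absorbed in the interior $W^{2,4}$ estimate.

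\begin{pro}\label{grad}
Given $C_*,\beta>0$, there are $\ep_\beta,C_\beta>0$ with the following property. Let $R\ge1$, and let $\phi\in W^{2,4}$ solve (\ref{mage}) with $0\le\ep\le\ep_\beta$ and $\|\theta\|\le C_*R$. If $\int_{B(x,3/R)}|d\phi|^2\le\beta$, then $|d\phi|\le C_\beta R$ on $B(x,2/R)$. If moreover $\ep=0$, then $|\n d\phi|\le C_\beta R^2$ on $B(x,1/R)$.
\end{pro}

\begin{proof}
If the first claim fails, there are solutions with $\ep\to0$ for which the maximum of $(3/R-\dist(x,\cdot))|d\phi|$ tends to infinity. Rescale at a maximum point so that $|d\phi|=1$ there. The scaling factor is much larger than $R$, and the rescaled maps have $|d\phi|\le2$ on balls exhausting $\R^2$. By (\ref{lap}) they subconverge in $C^1_{loc}$ to a nonconstant harmonic map $\R^2\to N$ of finite energy. It extends to a harmonic sphere \cite[Theorem 3.6]{su}, which is holomorphic or anti-holomorphic. This is impossible for $g_N\ge1$. The second claim follows from the first by elliptic estimates at scale $1/R$.
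\end{proof}

We also need the saddle point theorem with its Morse index bound, in finite dimensions only (\cite{ls}, \cite[Chapter 10]{gh}). \emph{Let $F\in C^2(\R^n\times\R^k)$ satisfy the Palais-Smale condition. Suppose that $F$ is bounded below on $\R^n\times\{0\}$, and that $F(u_*,y)\to-\infty$ as $|y|\to\infty$ for some $u_*$. Then $F$ has a critical point of Morse index at most $k$, with value at most $\sup_yF(u_*,y)$.}

For $\la\in\cH\setminus\{0\}$ we write
$$R=\|\la\|/\ka^2,\qquad\theta_0=\la/\|\la\|,\qquad X_0=X_{\theta_0}.$$

\begin{pro}\label{saddle}
There are $C_*,c_0>0$, depending only on $M$ and $N$, with the following property. Let $\tilde H\in C_c^\infty(\cH)$. For every $\la$ with $R$ sufficiently large, there are a smooth $\phi\in\mathcal X$ and $\theta\in\cH$ which solve (\ref{mag}) and satisfy
\begin{gather}
P(\phi)=\la+\n\tilde H(\theta/R),\qquad\|\theta\|\le C_*R,\label{s-1}\\
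E(\phi)\le\tfrac12\ka^2R^2+o(R^2),\qquad\int_MK^2|d\phi(X_0)|\ge c_0R.\label{s-2}
\end{gather}
\end{pro}

\begin{proof}
\emph{Step 1: the regularized problem.} Use the exponential map and the norm $|\ |_0$ of a constant curvature metric on $N$. Every map in $\mathcal X$ can be written as $\phi_u=\exp_{\phi_0}u$, with $u$ a section of $\phi_0^{-1}TN$. Let $u_*$ represent the map of Proposition \ref{comp}. Throughout, $\ep>0$ is small depending on $\la$. On the space $\mathcal W$ of $W^{1,2+2\ep}$ sections put
$$E_\ep(u)=\frac12\int_M\big((1+|d\phi_u|^2)^{1+\ep}-1\big)+\ep\int_M\sqrt{1+|u|_0^2}\ \ge E(\phi_u).$$
This functional is $C^2$. Its sublevel sets are bounded, since the first term controls the oscillation of $|u|_0$ and the second controls its mean. The last integrand, as a function of the lifted point $\phi_u(x)\in\tilde N$, has bounded gradient and Hessian. Define
$$F(u,\theta)=E_\ep(u)-(\theta,P(\phi_u)-\la)-\frac\ep2\|\theta\|^2+R\tilde H(\theta/R).$$
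As $\tilde H$ has compact support,
\begin{equation}\label{PS}
F-(\theta,\n_\theta F)=E_\ep(u)+\frac\ep2\|\theta\|^2+O(R).
\end{equation}
In the variables $u$ and $y=\theta+(P(\phi_u)-\la)/\ep$,
$$F=E_\ep(u)+\frac1{2\ep}\|P(\phi_u)-\la\|^2-\frac\ep2\|y\|^2+O(R).$$

Take increasing finite-dimensional subspaces $\mathcal W_n\ni u_*$ with dense union. By (\ref{PS}), $F$ satisfies the Palais-Smale condition on $\mathcal W_n\times\cH$. We obtain critical points $(u_n,\theta_n)$ of index at most $2g$ with $F\le E_\ep(u_*)+O(R)$. They are bounded by (\ref{PS}). So we may assume that $\theta_n\to\theta$, and that $u_n\to u$ weakly and uniformly.

Approximating $u$ from $\mathcal W_n$ gives $d_uF(u_n,\theta_n)(u_n-u)\to0$. The terms containing $u_n-u$ undifferentiated tend to zero. So do the terms coming from $P$, whose integrand is affine in $\n u$. The remaining term is strongly monotone in $\n u$, and therefore $u_n\to u$ in $\mathcal W$. Thus $(u,\theta)$ is a critical point of $F$, and $d_u^2F(u,\theta)$ has index at most $2g$.

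The map $\phi=\phi_u$ solves (\ref{mage}), and
$$P(\phi)=\la+\n\tilde H(\theta/R)-\ep\theta,\qquad E_\ep(u)+\frac\ep2\|\theta\|^2\le\tfrac12\ka^2R^2+o(R^2).$$
In particular $\ep\|\theta\|\le1$, $(\theta_0,P(\phi))=\ka^2R+O(1)$, and $\int|d\phi(X_0)|\le\ka R+o(R)$. For large $R$, (\ref{iso1}) now gives (\ref{s-2}) with $c_0=\frac12\ka(\ka/\ka_1-1)$. This number is positive by Proposition \ref{gap}.

\emph{Step 2: the bound for $\theta$.} We use the index, in the spirit of the second order conditions for abnormal extremals \cite{as}. The constants in this step depend only on $M$ and $N$. By (\ref{s-2}) and the Cauchy-Schwarz inequality, there is $c_1>0$ such that $Z=\{|K\circ\phi|\ge c_1\}$ has area at least $c_1$.

Fix cutoffs $\chi_1,\dots,\chi_l$, supported in disjoint discs of area at most $c_1/(8g)$, such that the sets $\{\chi_j=1\}$ cover $M$ up to area $c_1/4$. For at least $2g+1$ indices $j$, the set $Z\cap\{\chi_j=1\}$ has area at least $c_1/(4l)$. Fix also finitely many vector fields $V$ on $N$, each supported in $\{K>0\}$ or in $\{K<0\}$, with $\sum|V|^2\ge1$ on $\{|K|\ge c_1\}$.

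Nonzero harmonic forms have finitely many zeros, and the unit sphere of $\cH$ is compact. So the integral of $|\theta|^2$ over any set of area at least $c_1/(4l)$ is at least a fixed positive multiple of $\|\theta\|^2$. For each of the above indices $j$, one of the fields $V$ therefore satisfies
$$\Big|\int_M\chi_j^2|\theta|^2K|V(\phi)|^2\Big|\ge c\|\theta\|^2.$$
Assume $\theta\ne0$. Let $f_j$ be a primitive of $\theta/\|\theta\|$ on the $j$th disc, and put $v_j=\chi_je^{\pm nf_jJ}V(\phi)$ with $n>0$. Then $|\n v_j|\le C(1+n+|d\phi|)$, and
$$\n_{X_\theta}v_j=\pm n\frac{|\theta|^2}{\|\theta\|}Jv_j+O\big(\|\theta\|(1+|d\phi|)\big).$$
We may assume $R^\ep\le2$, so that $\int(1+|d\phi|^2)^\ep\le C$. By (\ref{ddP}), with the right choice of sign, the second variation of $F$ in the direction $v_j$ is at most
$$C(n^2+R^2)+CR\|\theta\|-cn\|\theta\|.$$
The $v_j$ have disjoint supports and the index is at most $2g$, so this quantity is nonnegative. Taking $n=2CR/c$ gives $\|\theta\|\le C_*R$.

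\emph{Step 3: the limit $\ep\to0$.} The regularity proof of \cite[Proposition 2.3]{su} applies, as the added terms are smooth and at most linear in $d\phi$. Namely, $\phi\in W^{2,2}$ by \cite[Theorem 1.11.1$'$]{m}, and then $\phi\in W^{2,4}$ because the principal part is $O(\ep)$-close to $\Delta$. Fix $\la$, and apply Proposition \ref{grad} with $\beta=2\ka^2R^2$. Together with (\ref{lap}) it bounds $\phi$ in $W^{2,4}$ as $\ep\to0$. A subsequence converges in $C^1$, and $\theta$ converges too. The limit is a smooth solution of (\ref{mag}) satisfying (\ref{s-1}) and (\ref{s-2}).
\end{proof}

We now locate the multiplier. The location does not depend on $\tilde H$.

\begin{pro}\label{loc}
For the solutions of Proposition \ref{saddle}, the distance from $\theta/R$ to the segment $\{(1+is)\theta_0:|s|\le C_*\}$ tends to $0$ as $R\to\infty$. For large $R$, the map $\phi$ is not harmonic.
\end{pro}

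\begin{proof}
Consider any sequence with $R\to\infty$. We may assume that $\theta_0\to\theta_\infty$ and that $\theta/R$ converges. Put $G=E-R(\theta_0,P)$. Let $e_1=X_0/|X_0|$, $e_2$ be an orthonormal frame away from the zeros of $X_0$. By (\ref{iso0}), every $\varphi\in\mathcal X$ satisfies
$$G(\varphi)\ge\frac12\int_M\Big(\big(|d\varphi(e_1)|-\ka R|X_0|\big)^2+|d\varphi(e_2)|^2\Big)-\frac12\ka^2R^2-CR.$$
On the other hand, (\ref{s-1}) and (\ref{s-2}) give $G(\phi)\le-\frac12\ka^2R^2+o(R^2)$. Hence
\begin{equation}\label{near}
G(\phi)\le\inf_{\mathcal X}G+o(R^2),\qquad\int_M|d\phi(e_2)|^2=o(R^2).
\end{equation}

\emph{Claim. If $\eta\to\eta_\infty$ in $\cH$ along the sequence, and $R^{-1}K\,d\phi(X_\eta)\to0$ in measure, then $\eta_\infty\in i\R\theta_\infty$.}

Indeed, by (\ref{near}), $\langle\eta_\infty,\theta_\infty\rangle R^{-1}K\,d\phi(X_0)\to0$ in measure. Suppose $\eta_\infty\notin i\R\theta_\infty$. By (\ref{point}), the function $\langle\eta_\infty,\theta_\infty\rangle$ is then nonzero almost everywhere. So $R^{-1}K\,d\phi(X_0)\to0$ in measure. Being bounded in $L^2$, it tends to $0$ in $L^1$. This contradicts (\ref{s-2}) and proves the claim.

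Now take $\eta=\theta/R-\theta_0$. For $\beta>0$ let $M_\beta$ be the set of $x$ with $\int_{B(x,3/R)}|d\phi|^2\le\beta$. By Fubini's theorem its complement has area at most $C/\beta$. Put
$$\chi=\max\{0,1-R\dist(\cdot,M_\beta)\},\qquad v=R^{-1}\chi KJ\,d\phi(X_\eta).$$
Proposition \ref{grad} gives $|v|\le C_\beta$ and $|\n v|\le C_\beta R$. Hence the second derivative of $t\mapsto G(\exp_\phi tv)$ is at most $C_\beta R^2$ on $[0,1]$. By (\ref{mag}) and (\ref{dP}), its first derivative at $0$ is $-\int\chi K^2|d\phi(X_\eta)|^2$. So (\ref{near}) yields
$$t\int_{M_\beta}K^2|d\phi(X_\eta)|^2\le C_\beta R^2t^2+o(R^2),\qquad0<t\le1.$$
As $t$ and $\beta$ are arbitrary, $R^{-1}K\,d\phi(X_\eta)\to0$ in measure. By the claim, $\theta/R\to(1+is)\theta_\infty$ for some real $s$, and $|s|\le C_*$ by (\ref{s-1}).

If $\phi$ were harmonic along a subsequence, then $K\,d\phi(X_\theta)=0$. The claim with $\eta=\theta/R$ would give $1+is\in i\R$, which is absurd.
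\end{proof}

\section{Maps into spheres of revolution}\label{s5}

In this section forms are identified with their coefficients in a complex coordinate $z=x+iy$, and densities are integrated against $dx\,dy$. For a $(0,1)$-form $\gamma$, let $\Pi(\gamma)$ be the holomorphic form conjugate to its harmonic part. The trivial bundle with structure $\bar\partial+\gamma$ is isomorphic to $\cL_{\Pi(\gamma)}$, and $(\om,\Pi(\gamma))=4\re\int\om\gamma$.

Consider a target metric $\rho(s)|dw|^2$, where $s=\re w$. Put $\Gamma=\rho'/(2\rho)$, so that $\n\partial_w=\Gamma\,dw\otimes\partial_w$ and $K=-\Gamma'/\rho$. Equation (\ref{mag}) becomes
\begin{equation}\label{second}
\rho\,(w_{z\zb}+\Gamma w_zw_\zb)=\tfrac12\Gamma'(\bar\om w_z-\om w_\zb).
\end{equation}
This is the Euler-Lagrange equation of $\int\rho|w_\zb|^2-2\Gamma\re(\om w_\zb)$. In terms of the $(1,0)$-form $\ze=\rho\overline{w_\zb}-\Gamma\om$, it is equivalent to
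\begin{equation}\label{first}
w_\zb=U_\ze,\qquad\ze_\zb=-\tfrac12U_s,\qquad\text{where }U(s,\ze,\om)=\frac{|\ze+\Gamma(s)\om|^2}{\rho(s)}.
\end{equation}
The system (\ref{first}) does not contain $w_z$. This will allow us to insert logarithmic singularities into $w$.

Assume $g\ge2$. Take $\Xi$ and $A$ as in Proposition \ref{AJ}, with $k=g-1$ and $\mathcal E=S$. For $m>0$ let $\rho$ be a smooth positive function with
\begin{equation}\label{rho}
\rho=e^{2s+ms^2}\ \text{ for }|s|\le1,\qquad\rho=1\ \text{ for }|s|\ge2.
\end{equation}
We first look for multivalued solutions with $dw=\bar b-b+dv$, where $b$ is a holomorphic form. Fix a smooth real density $\varpi$ of integral $1$, supported away from the chosen zeros. The unknowns are $v\in W^{1,4}(M,\C)$ with $\im v$ of mean zero, a $(1,0)$-form $\ze\in W^{1,4}$, $c\in\R$ and $\om\in\mathcal C$. With $s=\re v$, put
\begin{align*}
\cN_1&=\bar b+v_\zb-U_\ze\in L^4,\qquad\cN_2=\ze_\zb+\tfrac12U_s-ic\varpi\in L^4,\\
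\cN_3&=\Pi\big(\Gamma(s)(\bar b+v_\zb)\big)-A(\om)\in\cH.
\end{align*}
Since $U$ is real, $\cN_2=0$ forces $c=0$ by integration.

\begin{pro}\label{model}
After adding an element of $\Lambda$ to $\Xi$, one can choose $m>0$ and $b$ so that $(\cN_1,\cN_2,\cN_3)$ has a zero with invertible differential, at which $|v|<1$ and $(b,\om)>0$.
\end{pro}

\begin{proof}
After shrinking $\mathcal C$, $A$ is bounded and $\|dA(\om)\|\le C/\|\om\|$. Take $\la\in\Lambda$ at bounded distance from a large multiple of $\om_0$. Then $\la+A$ is a $\frac12$-contraction of a ball about $\la$ into its interior. Replacing $\Xi$ by $\Xi+\la$, we obtain $b_0\in\mathcal C$ with $A(b_0)=b_0$.

Let $\om_1=b_0+\eta$, where $\eta\perp\C b_0$ is small and nonzero; this is possible since $g\ge2$. Then $\|A(\om_1)-b_0\|\le\frac12\|\eta\|<\dist(b_0,\C\om_1)$. Hence
\begin{equation}\label{notpar}
A(\om_1)\notin\C\om_1.
\end{equation}

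Write $\om=\hat\om/m$. For $|v|<1$ we have $\Gamma=1+ms$. After eliminating $\ze$, the equations $\cN_1=\cN_2=0$ say that $v$ is a critical point of
$$I(v)=\int_Me^{2s+ms^2}|\bar b+v_\zb|^2-\tfrac12(\hat\om,P_1),\qquad P_1=\Pi\big(s(\bar b+v_\zb)\big).$$
This makes sense for $m=0$ as well. At $(m,b,\hat\om)=(0,b_0,b_0)$ the function $v=0$ is critical, and the quadratic part of $I$ is
$$\int_M|v_\zb+s\bar b_0|^2+s^2|b_0|^2.$$
This form is coercive on $W^{1,2}$ modulo the imaginary constants, under which $I$ is invariant. The implicit function theorem gives small smooth critical points $v(m,b,\hat\om)$ for nearby parameters. Their Hessians $I''$ have the same property. For $m>0$, the differential of $(\cN_1,\cN_2)$ in $(v,\ze,c)$ is therefore injective. It has index zero by the Riemann-Roch theorem, so it is invertible.

Along these solutions $\cN_3=b+mP_1-A(\hat\om)$. Fix $\hat\om=\om_1$ and solve $\cN_3=0$ for $b=b(m)$, with $b(0)=A(\om_1)$. It remains to show that $mT-dA(\om_1)$ is invertible for small $m>0$, where $T$ is the derivative of $P_1$ along $v(m,b,\cdot)$. By Proposition \ref{AJ}, $dA(\om_1)$ is symmetric with kernel $\C\om_1$. Taking the Schur complement, it suffices to show that $T$ is positive definite on $\C\om_1$ at $m=0$.

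Let $\eta\in\C\om_1$ be nonzero, and let $\dot v$ be the derivative of $v$ in the direction $\eta$. Then $2I''(\dot v,\cdot)=(\eta,d_vP_1(\cdot))$, so $(\eta,T\eta)=2I''(\dot v,\dot v)\ge0$. Suppose that this vanishes. Then $v$ is critical for $(\eta,P_1)$, which means $dw\wedge\re\eta=0$. So $dw=\varphi\re\eta$ away from the zeros of $\eta$. Near each of these simple zeros $\re\eta$ takes every direction. Hence $dw$ vanishes there, and $\varphi$ is bounded.

In a coordinate with $dz=\eta$, the equation for $w$ does not involve $z$ explicitly, and $\varphi=\partial w/\partial x$. So $\varphi$ solves the linearized equation away from the zeros. Its singularities are removable because it is bounded. Thus $\varphi$ is an imaginary constant. Comparing harmonic parts gives $\bar b-b=\varphi\re\eta$. So $b=A(\om_1)\in\C\om_1$, contrary to (\ref{notpar}).

Finally, $(b,\om)>0$ because $b$ and $\om_1$ are close to $b_0$.
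\end{proof}

Next we roll the $w$-plane into a thin cylinder, close its ends, and make the map cover each end $d$ times.

\begin{pro}\label{sphere}
Let $g\ge2$ and $0\le2d\le g-1$. For some metric of revolution on $S^2$, there is a coupled Dirac-harmonic map $M\to S^2$ of degree $d$.
\end{pro}

\begin{proof}
\emph{Step 1: logarithmic singularities.} Introduce further unknown points $q_1,\dots,q_{2d}$ in fixed coordinate discs about the first $2d$ chosen zeros. In $\cN_3$, replace $A(\om)$ by
$$\Xi\big(q_1,\dots,q_{2d},p_{2d+1}(\om),\dots,p_{g-1}(\om)\big),$$
and add the component $\cN_4=(\om(q_j))_j$. The zeros of $\om$ are simple. So the resulting $C^1$ map $\cN$ of $\mathbf x=(v,\ze,c,\om,q)$ again has a zero $\mathbf x_*$ with invertible differential $\mathcal J$. Fix a small closed ball $\mathcal B$ about $\mathbf x_*$ which $\mathbf x\mapsto\mathbf x-\mathcal J^{-1}\cN(\mathbf x)$ sends into the concentric ball $\frac12\mathcal B$.

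Put $\nu_j=1$ for $j\le d$ and $\nu_j=-1$ for $j>d$. Let $\eta_q$ be the meromorphic form with simple poles of residue $\nu_j$ at the $q_j$ and with imaginary periods. For small $\ep>0$ there is a holomorphic form $b_\ep=b+O(\ep)$, continuous in $q$, such that $\ep\eta_q+\bar b_\ep-b_\ep$ has periods in $2\pi i\ep\Z$. Integrating from a fixed point gives
$$W:M\setminus\{q_j\}\to\C/2\pi i\ep\Z,\qquad W_\zb=\bar b_\ep,\qquad\|\re W\|_{L^4}=O(\ep).$$
Define $\cN^\ep$ from $\cN$ by replacing $b$ with $b_\ep$, $s$ with $\re(W+v)$, and $\om(q_j)$ with $(\om+\nu_j\ep\ze)(q_j)$. The coefficients are globally Lipschitz in $s$, so $\cN^\ep-\cN=O(\ep)$ uniformly on $\mathcal B$. Fix $\ep$ so small that $\mathbf x\mapsto\mathbf x-\mathcal J^{-1}\cN^\ep(\mathbf x)$ sends $\mathcal B$ into $\frac34\mathcal B$.

Near $q_j$ translate the coordinate so that $z(q_j)=0$, and write
$$\nu_j(W+v)=\ep\log z+V_j.$$
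The functions $V_j$ are bounded in $W^{1,4}$, uniformly on $\mathcal B$. Fix $r>0$ so small that $\nu_j\re(W+v)\le-4$ on $B_{2r}=\{|z|<2r\}$ for all $\mathbf x\in\mathcal B$. From now on constants may depend on $\ep$ and $r$, and we often omit $j$.

\emph{Step 2: the caps.} Let $\chi_0\ge0$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For $\de>0$ put
$$\rho_\de(s)=\frac{\rho(s)}{1+\chi_0(|s|)\,\de^2e^{2|s|/\ep}}.$$
On the end $\nu s\le-3$ use the coordinate $u=e^{\nu w/\ep}$. There the metric is the cigar metric $\ep^2|du|^2/(\de^2+|u|^2)$. So $\rho_\de|dw|^2$ extends to a smooth metric on $S^2$. Let $\Gamma_\de$ and $U^\de$ be the associated functions. With $t=|u|^2/\de^2$ and $Z=\nu\ze+\om/\ep$, on this end we have
$$\rho_\de=\frac t{1+t},\qquad\Gamma_\de=\frac\nu{\ep(1+t)},\qquad U^\de=|\ze|^2+\frac{|Z|^2}t-\frac{|\om|^2}{\ep^2(1+t)}.$$
Thus (\ref{first}) reads
\begin{equation}\label{cap}
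\nu w_\zb=\nu\bar\ze+\frac{\bar Z}t,\qquad Z_\zb=\frac{|Z|^2}{\ep t}-\frac{|\om|^2t}{\ep^3(1+t)^2}.
\end{equation}
We split $u$ into two factors, as in the quotient description of the cigar \cite{hk}. Suppose that $u=\si e^{V/\ep}$ and $Z=\si Q$, and set
\begin{equation}\label{af}
a=\de^2e^{-2\re V/\ep},\qquad f=-\frac{|\om|^2a\bar\si}{\ep^3(a+|\si|^2)^2}.
\end{equation}
Then $t=|\si|^2/a$, and (\ref{cap}) follows from the nonsingular system
\begin{equation}\label{inner}
V_\zb=\overline{\si Q-\om/\ep},\qquad\ep\si_\zb=a\bar Q,\qquad Q_\zb=f.
\end{equation}

\emph{Step 3: the corrections.} Let $\mathcal T$ be the Cauchy transform on $B_{2r}$, a right inverse of $\partial_\zb$. Let $\chi\in C_c^\infty(B_{2r})$ equal $1$ on $B_r$, and put $\chi_1(z)=\chi(4z)$. For $Z=\nu\ze+\om/\ep$ define
$$Q^0=(1-\chi_1)\frac Zz+\frac{\chi_1}{2\pi i}\oint_{|z'|=r}\frac{Z(z')\,dz'}{z'(z'-z)}.$$
The map $Z\mapsto Q^0$ is bounded and linear on $W^{1,4}(B_{2r})$. We have $zQ^0=Z$ whenever $Z$ is holomorphic on $B_r$ and $Z(0)=0$.

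For each $j$ take a further unknown $y_j$ in the closed ball $\mathcal Y$ of radius $\de$ in $W_0^{2,4}(B_{2r})$. For small $\de$, the map $\si=z+y$ is uniformly bi-Lipschitz and preserves orientation. It has exactly one zero, at distance $O(\de)$ from $0$. Define $a$ and $f$ by (\ref{af}) with $V=V_j$, and put
$$Q=Q^0+\chi\mathcal Tf,\qquad\hat y=\ep^{-1}\chi\mathcal T(a\bar Q).$$
We have $|f|\le C\de^2|\si|(\de^2+|\si|^2)^{-2}$. Hence $\|f\|_{L^4}\le C\de^{-1/2}$, $\|f\|_{L^{4/3}}\le C\de^{1/2}$, and $f=O(\de^2)$ outside $B_{r/2}$. The $L^p$ estimates for $\partial_\zb$ and the Sobolev inequality give
\begin{equation}\label{est}
\begin{gathered}
\|Q\|_{W^{1,4}}\le C\de^{-1/2},\qquad\|\hat y\|_{W^{2,4}}\le C\de^{3/2},\\
\|Q-Q^0\|_{L^4(B_{2r})}+\|Q-Q^0\|_{W^{1,4}(B_{2r}\setminus B_r)}\le C\de^{1/2}.
\end{gathered}
\end{equation}
In particular $\hat y\in\mathcal Y$ for small $\de$. Extending the local terms by zero, set
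\begin{gather*}
w=W+v+\ep\sum_j\nu_j\log(\si_j/z),\qquad s=\re w,\\
\hat\ze=\ze+\sum_j\nu_j(\si_jQ_j-zQ_j^0),\qquad\gamma=\Gamma_\de(s)w_\zb-\sum_j\frac{(\si_j)_\zb}{\si_j}.
\end{gather*}
On $B_{2r}$ we have $\nu s\le-3$ and
$$\gamma=\frac{aV_\zb/\ep-\bar\si\si_\zb}{a+|\si|^2}.$$
So $\gamma$ is nonsingular, and it tends to $0$ in $L^1(B_{2r})$ as $\de\to0$.

\emph{Step 4: the fixed point.} Define $\cN^{\ep,\de}(\mathbf x,y)$ as follows. Its first two components are
\begin{align*}
&w_\zb-U^\de_\ze(s,\hat\ze,\om),&&\hat\ze_\zb+\tfrac12U^\de_s(s,\hat\ze,\om)-ic\varpi&&\text{outside the discs }B_r,\\
&\bar b_\ep+v_\zb-\overline{\hat\ze},&&\ze_\zb&&\text{inside them.}
\end{align*}
The third is $\Pi(\gamma)-\Xi(q,p_{2d+1}(\om),\dots,p_{g-1}(\om))$, and the fourth is that of $\cN^\ep$.

Outside the discs $B_r$ the function $s$ is bounded, and $\rho_\de\to\rho$ smoothly on bounded sets. Inside the discs $B_{2r}$, the coefficients of $\cN^\ep$ are $\rho=1$ and $\Gamma=0$. So (\ref{est}) shows that $\cN^{\ep,\de}(\mathbf x,y)\to\cN^\ep(\mathbf x)$ uniformly as $\de\to0$. For small $\de$, the map
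$$(\mathbf x,y)\mapsto\big(\mathbf x-\mathcal J^{-1}\cN^{\ep,\de}(\mathbf x,y),\ \hat y\big)$$
therefore sends $\mathcal B\times\mathcal Y^{2d}$ to itself. This convex set is compact and metrizable in the weak topology. The map is weakly continuous, since weak convergence in $W^{1,4}$ implies uniform convergence and all derivatives enter linearly. By the Schauder-Tychonoff theorem it has a fixed point.

At the fixed point, $\nu\ze+\om/\ep$ is holomorphic on $B_r$ and vanishes at $0$. Hence $\nu\hat\ze+\om/\ep=\si Q$, and (\ref{inner}) holds on $B_r$. Consequently $\hat\ze_\zb-ic\varpi$ is real on all of $M$, and integration gives $c=0$. Thus $(w,\hat\ze)$ solves (\ref{first}) for $\rho_\de$ away from the zeros of the $\si_j$. By elliptic regularity for (\ref{first}) and (\ref{inner}), $w$ defines a smooth solution $\phi:M\to S^2$ of (\ref{mag}). Each pole has exactly $d$ preimages, all positively oriented. So $\deg\phi=d$.

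\emph{Step 5: the spinor and the coupling.} The section $\mathfrak s=(\partial_w\circ\phi)\prod_j(z/\si_j)$ of $L_\phi$ satisfies $\bar\partial\mathfrak s=\gamma\otimes\mathfrak s$. Near each $q_j$ it is $z$ times a nonvanishing smooth section, and it has no other zeros. Hence $L_\phi\cong\cO(\sum q_j)\otimes\cL_{\Pi(\gamma)}$. By the third equation and (\ref{Xi}),
$$S\otimes L_\phi^{-1}\cong\cO\big(p_{2d+1}(\om)+\dots+p_{g-1}(\om)\big).$$
Proposition \ref{red} now gives a Dirac-harmonic map $(\phi,\psi)$.

If $d>0$, then $\int\phi^*\Omega\ne0$. So there is a nonempty open set where $K\ne0$ and $d\phi$ is invertible, and (\ref{mag}) shows that $\tau(\phi)\not\equiv0$. If $d=0$, and $\mathcal B$ and $\ep$ were taken small, then $|s|<1$ and $(b_\ep,\om)>0$. In that case $K=-m/\rho\ne0$ everywhere on $M$, and $\int_Mdw(X_\theta)\,dA=-i(b_\ep,\om)\ne0$. Again $\tau(\phi)\not\equiv0$.
\end{proof}

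\section{Proof of main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
Inequality (\ref{range}) implies $g\ge1$. Let $\phi_0$ be a smooth map in the given class, and orient $N$ so that $\deg L_{\phi_0}\ge0$. By (\ref{range}), the degree $k$ of $\mathcal E=S\otimes L_{\phi_0}^{-1}$ satisfies $0\le k\le g-1$. Take $\mathcal C$, $A$ and $H$ as in Proposition \ref{AJ}.

Let $\mathcal K\subset\mathcal C$ be a compact subset of the unit sphere of $\cH$, with nonempty interior in that sphere. With $C_*$ from Proposition \ref{saddle}, the set
$$\mathcal K'=\{(1+is)\theta_0:\theta_0\in\mathcal K,\ |s|\le C_*\}$$
is a compact subset of $\mathcal C$. Choose $\tilde H\in C_c^\infty(\cH)$ equal to $H$ on a neighborhood of $\mathcal K'$.

For each sufficiently large $\la\in\Lambda$ with $\la/\|\la\|\in\mathcal K$, Proposition \ref{saddle} gives a solution $(\phi,\theta)$ of (\ref{mag}). By Proposition \ref{loc}, $\phi$ is not harmonic, and $\tilde H=H$ near $\theta/R$. So $P(\phi)=\la+A(\theta)$. By (\ref{LP}) and (\ref{Xi}),
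$$S\otimes L_\phi^{-1}\cong\mathcal E\otimes\cL_{A(\theta)}^{-1}\cong\cO\big(p_1(\theta)+\dots+p_k(\theta)\big).$$
Proposition \ref{red} yields a coupled Dirac-harmonic map $(\phi,\psi)$.

Since $P(\phi)-\la$ is bounded, each $\phi$ arises from a bounded number of lattice points. Its energy tends to infinity with $\|\la\|$ by (\ref{iso0}), and is at most $\|\la\|^2/\ka^2$ by (\ref{s-2}). For large $T$, the cone over $\mathcal K$ contains at least $cT^g$ lattice points with $\|\la\|\le\ka\sqrt T$. This gives the stated count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The inequality is necessary by \cite[Theorem 1.1]{y}. Assume that it holds, so that $g\ge1$.

If $g_N\ge2$, apply Theorem \ref{t2} to a hyperbolic metric. If $g_N=1$, apply it to $dx^2+(2+\cos x)^2dy^2$ on $\R^2/(2\pi\Z)^2$. The curvature of this metric vanishes only on two circles, and they are not geodesics.

If $N=S^2$, orient it so that $d=\deg\mathfrak f\ge0$. For $g\ge2$ apply Proposition \ref{sphere}. For $g=1$ we have $d=0$, a case contained in \cite{jz1}; in our notation it goes as follows. Choose $b\ne0$ with $\cL_b\cong S$. Since $S^2$ is trivial, $w=\int(\bar b-b)$ maps $M$ to the circle $s=0$ of $\C/\pi i\Z$. Extend the metric $e^{2s+s^2}|dw|^2$ from a neighborhood of this circle to $S^2$. Then (\ref{second}) holds with $\om=b$, both sides being $-|b|^2\ne0$, and $L_\phi\cong\cL_b\cong S$. Proposition \ref{red} completes the proof.
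\end{proof}

\end{document}
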